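# Products in Thorin's class and infinite divisibility of the bivariate lognormal law

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that Thorin's class on the real line is closed under multiplication by an independent generalized gamma convolution. This settles a problem of Bondesson (2015). The same method extends Thorin's theorem on the lognormal law to two dimensions: the exponential of a nondegenerate Gaussian pair with covariance $C$ is infinitely divisible if $0\le C_{12}\le\min(C_{11},C_{22})$. This condition is also necessary if the property is to hold for all multiples of $C$. The proofs approximate Laplace transforms by negative powers of real stable polynomials and then apply Stahl's theorem.

## 1. Problems and results

Let $\mathcal T(\mathbb R)$, Thorin's class, be the weak closure of the laws of finite sums $\sum d_k\gamma_k$, where the $\gamma_k$ are independent gamma variables and $d_k\in\mathbb R$. Restricting to $d_k\ge0$ gives the class $\mathcal T(\mathbb R_+)$ of generalized gamma convolutions (GGCs). Laws in $\mathcal T(\mathbb R)$ are self-decomposable, hence infinitely divisible and unimodal. We write $X\in\mathcal T(\mathbb R)$ when the law of $X$ belongs to the class.

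### Bondesson's product problem

Bondesson [4, Theorem 1] proved that a product of independent GGCs is a GGC. In [4, §9] he asked for the extension in which one factor is an arbitrary member of $\mathcal T(\mathbb R)$; I follow the account of this problem in [11]. For independent $X\in\mathcal T(\mathbb R)$ and $Y\in\mathcal T(\mathbb R_+)$, the conclusion $XY\in\mathcal T(\mathbb R)$ was known in these cases:

- $X\ge0$ (Bondesson [4, Theorem 1]).
- $X$ is symmetric and $Y^2$ is a GGC (Bondesson [4, Theorem 2]). The condition on $Y^2$ is automatic under Bondesson's power conjecture, for which proofs were announced in 2026 [16, 17].
- $Y$ has a hyperbolically completely monotone (HCM) density (Kloster [11], November 2026). Such laws form a proper subclass of the GGCs.

We solve the problem in full.

**Theorem 1.** *If $X\in\mathcal T(\mathbb R)$ and $Y\in\mathcal T(\mathbb R_+)$ are independent, then $XY\in\mathcal T(\mathbb R)$.*

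Taking $X=1$ shows that no larger class of nonnegative multipliers is possible. The proof uses none of the three results above.

### Dependent lognormal variables

Thorin [19] proved in 1977 that the lognormal law is infinitely divisible. Is the same true of the vector $e^G=(e^{G_1},\dots,e^{G_n})$, where $G$ is Gaussian?

Throughout, $G$ has an arbitrary mean and a nonsingular covariance matrix $C$, and $Q=C^{-1}$. Call $C$ a *Green covariance* if
$$Q_{ij}\le0\quad(i\ne j),\qquad \sum_jQ_{ij}\ge0\quad\text{for every }i.$$
These are the covariances of Gaussian free fields on finite weighted graphs. For $n=2$ the condition reads $0\le C_{12}\le\min(C_{11},C_{22})$.

Bondesson [2, 3] developed bivariate versions of the GGC and HCM classes. Sjödin [15] proved that multivariate HCM densities have multivariate HCM Laplace transforms. From this one can deduce, for Green covariances, that $\sum c_ie^{G_i}$ is a GGC when all $c_i\ge0$. That is a statement about one-dimensional projections, and it does not imply joint infinite divisibility. I know of no earlier proof of joint infinite divisibility for any nondegenerate dependent lognormal pair.

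**Theorem 2.** *Suppose that $G$ has a Green covariance.*

1. *For all $a_{1i},a_{2i}\ge0$, the pair $\big(\sum_i a_{1i}e^{G_i},\sum_i a_{2i}e^{G_i}\big)$ is infinitely divisible in $\mathbb R^2$.*
2. *For all real $c_i$, we have $\sum_i c_ie^{G_i}\in\mathcal T(\mathbb R)$.*

**Theorem 3.** *If $e^G$ is infinitely divisible in $\mathbb R^n$, then $Q_{ij}\le0$ for $i\ne j$, and each row of $Q$ has at most two nonzero off-diagonal entries. If $e^{\lambda G}$ is infinitely divisible for every $\lambda>0$, then in addition $C$ is a Green covariance.*

**Corollary 4.**

1. *For $n=2$, the vector $e^{\lambda G}$ is infinitely divisible for every $\lambda>0$ if and only if $0\le C_{12}\le\min(C_{11},C_{22})$.*
2. *For $n=2$ and equal variances, $e^G$ is infinitely divisible if and only if the correlation is nonnegative.*
3. *For $n\ge4$, equal variances and a common correlation in $(0,1)$, the vector $e^G$ is not infinitely divisible, although all its one-dimensional projections lie in $\mathcal T(\mathbb R)$.*

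The corollary follows at once from Theorems 2 and 3. In part 3, all off-diagonal entries of $Q$ are negative and all row sums are positive.

### Method

Behme, Maejima, Matsui and Sakuma [1, Lemma 3.1] show that a perpetuity is a GGC by writing it as a limit of nested expressions $B_0+A_0(B_1+A_1(\cdots))$. Two operations alternate in these expressions, and each preserves a closed class.

Our treatment of integration has a similar form. The logarithm of an integral is a limit of nested expressions in which averaging and minimization alternate. Both operations respect a closed cone built from stable polynomials.

The nested expression is a discrete form of the Boué–Dupuis variational formula [8], and its convergence follows the monotone-scheme argument of Barles and Souganidis [5]. The minimization step uses polynomial capacity in the sense of Gurvits [9]. The link between Stahl's theorem and bivariate stable polynomials is described in [13, §7.3].

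## 2. Results used

Call a polynomial *admissible* if it is nonzero, has nonnegative coefficients, and is *stable*, meaning that it has no zero with all variables in the open upper half-plane. A smooth function $g$ on $(0,\infty)^n$ is *completely monotone* (CM) if $(-1)^{|l|}\partial^lg\ge0$ for every multi-index $l$.

**(F1)** Nonzero affine forms with nonnegative coefficients are admissible. Products and positive rescalings of variables preserve admissibility. Differentiating, or setting a variable to $0$, gives an admissible polynomial or zero [20, Lemma 2.4].

**(F2)** A real stable polynomial of degree $d$ in two variables equals $\pm\det(A_0+z_1A_1+z_2A_2)$ for some Hermitian $d\times d$ matrices with $A_1,A_2$ positive semidefinite. This is [7, Corollary 6.7], a consequence of the Helton–Vinnikov theorem [10].

**(F3)** If $A_1,A_2$ are positive semidefinite and $k\ge1$, then $\operatorname{tr}(t_1A_1+t_2A_2)^k$ has nonnegative coefficients as a polynomial in $t_1,t_2$. This is Stahl's theorem [18], formerly the Bessis–Moussa–Villani conjecture, in the equivalent form of Lieb and Seiringer [12].

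**(F4)** The CM functions are exactly the Laplace transforms, finite on $(0,\infty)^n$, of positive measures on $[0,\infty)^n$ [6, Theorem 4.2.1]. They are closed under finite pointwise limits.

We also use the fact that pointwise convergence of finite convex functions on $\mathbb R^n$ to a finite limit is locally uniform. A function is *coercive* if it tends to $+\infty$ at infinity.

**Lemma 5.** *Let $f_j\to f$ pointwise, where all functions are finite and convex on $\mathbb R^n$ and $f$ is coercive. Then $f_j$ is coercive for large $j$, $\min f_j\to\min f$, and $\int e^{-f_j}\to\int e^{-f}$.*

*Proof.* Choose $r$ such that $f\ge f(0)+2$ on the sphere $|y|=r$. For large $j$ we have $f_j\ge f_j(0)+1$ there. Convexity gives $f_j(y)\ge f_j(0)+|y|/r$ for $|y|\ge r$. The claims follow from locally uniform convergence and dominated convergence. ∎

## 3. A cone closed under integration

Consider finitely many real variables $u=(u_p)_{p\in I}$, each with a *colour* $\kappa(p)\in\{0,1,2\}$. For $j=1,2$, let $v_j\in\mathbb R^I$ be the indicator vector of colour $j$. A function is *monotone* if it is nondecreasing in both directions $v_1$ and $v_2$.

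A function is *elementary* if it has the form
$$F(u)=c+b\cdot u+\alpha\log R(e^u),\qquad c\in\mathbb R,\quad b\in\mathbb R^I,\quad\alpha>0,\quad R\text{ admissible}.$$
The derivatives of $\log R(e^u)$ are the cumulants of a probability law on the finite set of exponents of $R$. Hence $F$ is convex, and its derivatives of each positive order are bounded. Moreover, $F$ is monotone if and only if
$$(b+\alpha l)\cdot v_j\ge0\qquad\text{for every exponent }l\text{ of }R\text{ and }j=1,2.\tag{1}$$
Indeed, $\frac{d}{dt}F(u+tv_j)$ is a weighted average of these numbers, and it tends to their minimum as $t\to-\infty$.

Let $\mathcal C(I)$ be the closure of the monotone elementary functions under locally uniform convergence. By convexity, it is closed under finite pointwise limits of sequences.

**Lemma 6.** *The class $\mathcal C(I)$ is a convex cone containing the constants. Membership is preserved by translating the variables and by adjoining unused variables. The cone contains:*

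1. *$\log(1+\sum_pc_pe^{u_p})$, if all $c_p\ge0$;*
2. *$e^{u_p-u_q}$, if $\kappa(q)=0$ or $\kappa(q)=\kappa(p)$;*
3. *$\pm(u_p-u_q)$ and $(u_p-u_q)^2$, if $\kappa(p)=\kappa(q)$;*
4. *$\pm u_p$ and $u_p^2$, if $\kappa(p)=0$.*

*Proof.* Let $F_1,F_2$ be monotone elementary functions with parameters $\alpha_1,\alpha_2$. If $\alpha_1/\alpha_2$ is rational, then $F_1+F_2$ is elementary, with a polynomial of the form $R_1^{k_1}R_2^{k_2}$. In general, approximate $F_2$ by positive multiples of itself for which the ratio is rational. The other closure properties, item 1, and the linear functions in items 3 and 4 are immediate from (F1).

For item 2, let $M\to\infty$ in the monotone elementary function
$$M\log(e^{u_q}+e^{u_p}/M)-Mu_q.$$

For the squares, use
$$\frac{t^2}{2}=\int_0^\infty\log\frac{\cosh t+\cosh r}{1+\cosh r}\,dr.\tag{2}$$
Both sides vanish at $t=0$, and the derivative of the right side is
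$$\int_0^\infty\frac{\sinh t}{\cosh t+\cosh r}\,dr=\left[\log\frac{e^r+e^{-t}}{e^r+e^t}\right]_{r=0}^{\infty}=t.$$
This proves (2). Now
$$2(\cosh t+\cosh r)=e^{-t}(e^t+e^r)(e^t+e^{-r}).$$
So for $t=u_p-u_q$ or $t=u_p$, the integrand in (2) is elementary. Under the stated conditions on colours, it is constant in the directions $v_1,v_2$. Riemann sums complete the proof. ∎

From now on $u=(x,y)$. Here $x=(x_1,x_2)$, with $x_j$ of colour $j$, and $y\in\mathbb R^n$, with $y_i$ of arbitrary colour $\kappa(i)$. Put $x_0=0$ and
$$Lx=(x_{\kappa(1)},\dots,x_{\kappa(n)}).$$
The vector $y-Lx$ is constant in the directions $v_1,v_2$. Write $\mathcal C_2$ for the cone in the variables $x_1,x_2$ alone.

**Lemma 7 (minimization).** *Let $F\in\mathcal C(I)$, with $F(x,\cdot)$ coercive for every $x$. Then $x\mapsto\min_yF(x,y)$ belongs to $\mathcal C_2$.*

*Proof.* Elementary functions are Lipschitz, so for them coercivity in $y$ at one $x$ implies it at every $x$. By Lemma 5 we may therefore assume that $F$ is monotone and elementary:
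$$F(x,y)=c+b\cdot x+\alpha\big(\log R(e^x,e^y)-m\cdot y\big).$$
Adding $\eta\cdot(y-Lx)$ preserves monotonicity. Taking $\eta$ small and using Lemma 5 again, we may assume $m\in\mathbb Q^n$.

Let $S\subset\mathbb Z_{\ge0}^n$ be the set of exponents of $w$ occurring in $R(z,w)$. The point $m$ lies in the convex hull of $S$, since otherwise $F\to-\infty$ along a separating direction. It is thus a rational convex combination of points of $S$. So for some integer $q\ge1$, the point $qm$ is a sum of $q$ points of $S$. Replacing $(R,m,\alpha)$ by $(R^q,qm,\alpha/q)$, we may assume $m\in S$.

Let $P_N(z)$ be the coefficient of $w^{Nm}$ in $R(z,w)^N$. It is nonzero, and it is admissible by (F1).

Fix $x$. Let $\mu(x)$ be the minimum of $\log R(e^x,e^y)-m\cdot y$, attained at $y^*$. Let $U_1,U_2,\dots$ be independent with law
$$\mathbb P(U_i=k)=\frac{e^{k\cdot y^*}\,[w^k]R(e^x,w)}{R(e^x,e^{y^*})},\qquad k\in S.$$
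The first-order condition at $y^*$ gives $\mathbb EU_i=m$, and
$$P_N(e^x)=e^{N\mu(x)}\,\mathbb P(U_1+\dots+U_N=Nm).$$
The steps $U_i-m$ are centred, bounded, and zero with positive probability. By the local limit theorem on the lattice they generate, the last probability decays at most polynomially in $N$. Hence
$$F_N(x):=c+b\cdot x+\frac\alpha N\log P_N(e^x)\longrightarrow\min_yF(x,y).$$

It remains to check that $F_N$ is monotone. By (1), every monomial $z^lw^k$ of $R$ satisfies
$$b_j+\alpha\Big(l_j+\sum_{i:\kappa(i)=j}(k_i-m_i)\Big)\ge0,\qquad j=1,2.$$
A monomial $z^l$ of $P_N$ comes from $N$ such monomials whose $w$-exponents sum to $Nm$. Adding their inequalities gives $Nb_j+\alpha l_j\ge0$. This is (1) for $F_N$. ∎

**Proposition 8 (integration).** *Let $F\in\mathcal C(I)$, with $F(x,\cdot)$ coercive for every $x$. Then*
$$x\longmapsto-\log\int_{\mathbb R^n}e^{-F(x,y)}\,dy$$
*belongs to $\mathcal C_2$.*

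*Proof.* By Lemma 5, it suffices to treat $F(x,y)+|y-Lx|^2/(2\tau)$ with $F$ monotone elementary and $\tau>0$.

Let $\zeta$ be standard Gaussian in $\mathbb R^n$, and let $\xi$ be uniform on $\{-1,1\}^n$. For Lipschitz $g$, define
$$S_tg(y)=-\log\mathbb E\,e^{-g(y+\sqrt t\,\zeta)},\qquad K_\delta g(y)=\min_h\Big\{\frac{|h-y|^2}{2\delta}+\mathbb E\,g(h+\sqrt\delta\,\xi)\Big\}.$$
Both operators preserve Lipschitz functions, and $S_tS_{t'}=S_{t+t'}$. Put $f_x=F(x,\cdot)$. Up to an additive constant, the function under study is $x\mapsto S_\tau f_x(Lx)$. Let $M\ge1$ be an integer and put $\delta=\tau/M$.

*Step 1: the function $x\mapsto K_\delta^Mf_x(Lx)$ belongs to $\mathcal C_2$.*

Introduce a vector $h_\omega\in\mathbb R^n$ for every word $\omega$ of length less than $M$ in the alphabet $\{-1,1\}^n$. Let $\xi_1,\dots,\xi_M$ be independent copies of $\xi$. Unfolding the iteration shows that $K_\delta^Mf_x(Lx)$ is the minimum over all these vectors of
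$$\frac{|h_\varnothing-Lx|^2}{2\delta}+\sum_{k=1}^{M-1}\mathbb E\,\frac{|h_{\xi_1\dots\xi_k}-h_{\xi_1\dots\xi_{k-1}}-\sqrt\delta\,\xi_k|^2}{2\delta}+\mathbb E\,F\big(x,h_{\xi_1\dots\xi_{M-1}}+\sqrt\delta\,\xi_M\big).$$
Give the $i$th coordinate of every $h_\omega$ the colour $\kappa(i)$. The expectations are finite averages, so by Lemma 6 this expression belongs to the cone in the variables $(x,(h_\omega))$. As a function of $(h_\omega)$ it is a positive definite quadratic form plus a Lipschitz function, so it is coercive. Lemma 7 applies.

*Step 2: for fixed $x$ and $f=f_x$, we have $K_\delta^Mf\to S_\tau f$ uniformly as $M\to\infty$.*

Suppose that the derivatives of $g$ of orders $1,2,3$ have norm at most $\Lambda$. We claim that, uniformly in $y$ and for $\delta\le1$, both $K_\delta g(y)$ and $S_\delta g(y)$ equal
$$g(y)+\frac\delta2\big(\Delta g(y)-|\nabla g(y)|^2\big)+O_{\Lambda,n}(\delta^{3/2}).\tag{3}$$

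For $K_\delta$, we may restrict to $|h-y|\le2\Lambda\delta$, since any other $h$ does worse than $h=y$. In that ball, Taylor's formula gives
$$\mathbb E\,g(h+\sqrt\delta\,\xi)=g(y)+\nabla g(y)\cdot(h-y)+\tfrac\delta2\Delta g(y)+O(\delta^{3/2}).$$
The resulting quadratic in $h$ is minimized at $h=y-\delta\nabla g(y)$, which gives (3).

For $S_\delta$, expand $z\mapsto e^{g(y)-g(y+z)}$ to second order at $0$. Its third derivatives are $O(e^{\Lambda|z|})$. Setting $z=\sqrt\delta\,\zeta$ and taking expectations and logarithms gives (3).

For $|l|\le3$ we have $|\partial^le^{-f}|\le c\,e^{-f}$ for some constant $c$. Gaussian convolution preserves this inequality. Thus the derivatives of $S_tf$ of orders $1,2,3$ are bounded uniformly in $t$.

Finally, $K_\delta$ preserves order and commutes with adding constants, so it does not increase uniform distances. Telescoping and (3) give
$$\|K_\delta^Mf-S_\tau f\|_\infty\le\sum_{k=0}^{M-1}\|K_\delta S_{k\delta}f-S_\delta S_{k\delta}f\|_\infty=O(M\delta^{3/2})\longrightarrow0.$$
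Since $\mathcal C_2$ is closed, the two steps prove the proposition. ∎

## 4. From the cone to probability laws

**Lemma 9.** *Let $A_1,A_2$ be positive semidefinite and let $\alpha>0$. Then $\det(I+s_1A_1+s_2A_2)^{-\alpha}$ is the Laplace transform of an infinitely divisible vector $V$ in $[0,\infty)^2$. Moreover, $c_1V_1+c_2V_2\in\mathcal T(\mathbb R)$ for all real $c_1,c_2$.*

*Proof.* Let $\chi(s)=\log\det(I+s_1A_1+s_2A_2)$. Fix $s\ge0$, and put $B=I+s_1A_1+s_2A_2$ and $A_j'=B^{-1/2}A_jB^{-1/2}$. For small $t$,
$$\chi(s-t)=\chi(s)-\sum_{k\ge1}\frac1k\operatorname{tr}(t_1A_1'+t_2A_2')^k.$$
By (F3), $\partial_1\chi$ and $\partial_2\chi$ are CM. Since $-\partial_je^{-\alpha\chi}=\alpha(\partial_j\chi)e^{-\alpha\chi}$, Leibniz's rule and induction show that $e^{-\alpha\chi}$ is CM. It tends to $1$ at the origin, so by (F4) it is the Laplace transform of a probability law. This holds for every $\alpha>0$, so the law is infinitely divisible.

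Each marginal of $V$ is a finite gamma convolution. Hence the joint transform is analytic near the origin, and the determinant formula holds there. For small real $\sigma$,
$$\mathbb E\,e^{-\sigma(c_1V_1+c_2V_2)}=\prod_k(1+\sigma\lambda_k)^{-\alpha},$$
where the $\lambda_k$ are the eigenvalues of the Hermitian matrix $c_1A_1+c_2A_2$. They are real. So $c_1V_1+c_2V_2$ has the law of $\sum\lambda_k\gamma_k$, with independent unit-scale gamma variables of shape $\alpha$. ∎

**Proposition 10.** *Let $Z$ be a random vector in $[0,\infty)^2$ with Laplace transform $\varphi$. Suppose that $x\mapsto-\log\varphi(e^{x_1},e^{x_2})$ belongs to $\mathcal C_2$. Then $Z$ is infinitely divisible, and $c_1Z_1+c_2Z_2\in\mathcal T(\mathbb R)$ for all real $c_1,c_2$.*

*Proof.* Both conclusions survive weak limits. So it suffices to show that the law of $Z$ lies in the weak closure of the laws of Lemma 9.

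Consider a monotone elementary function $c+b\cdot x+\alpha\log R(e^x)$ on $\mathbb R^2$. Move the largest monomial factor of $R$ into the linear term. Then (1) gives $b_1,b_2\ge0$. Approximate $b/\alpha$ by $p/q$, with $p\in\mathbb Z_{\ge0}^2$ and $q$ a positive integer. The linear term can then be absorbed by passing to the admissible polynomial $z^pR(z)^q$. It follows that there are admissible $R_j$, numbers $\alpha_j>0$ and constants $r_j$ with
$$-\log\varphi(s)=\lim_j\big(r_j+\alpha_j\log R_j(s)\big),\qquad s\in(0,\infty)^2.$$
Fix $\varepsilon>0$ and write $\boldsymbol\varepsilon=(\varepsilon,\varepsilon)$. For $s\ge0$,
$$\frac{\varphi(s+\boldsymbol\varepsilon)}{\varphi(\boldsymbol\varepsilon)}=\lim_j\left(\frac{R_j(s+\boldsymbol\varepsilon)}{R_j(\boldsymbol\varepsilon)}\right)^{-\alpha_j}.\tag{4}$$

We claim that each function on the right has the form in Lemma 9. This is trivial if $R_j$ is constant. Otherwise (F2) gives $R_j=\pm\det A(z)$, where $A(z)=A_0+z_1A_1+z_2A_2$ has size $\deg R_j$.

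The top-degree part $\det(z_1A_1+z_2A_2)$ is nonzero, so $A_1+A_2$ is positive definite. Thus $A(t,t)$ is positive definite for large $t$. Since $R_j>0$ on the connected set $(0,\infty)^2$, the matrix $A(z)$ is positive definite throughout that set. Therefore
$$\frac{R_j(s+\boldsymbol\varepsilon)}{R_j(\boldsymbol\varepsilon)}=\det(I+s_1A_1'+s_2A_2'),\qquad A_i'=A(\boldsymbol\varepsilon)^{-1/2}A_iA(\boldsymbol\varepsilon)^{-1/2},$$
which proves the claim.

The left side of (4) is the Laplace transform of an exponential tilt of the law of $Z$. By the continuity theorem, this tilted law lies in the required closure. Let $\varepsilon\downarrow0$. ∎

## 5. Proofs of Theorems 1 and 2

*Proof of Theorem 1.* Multiplication of independent variables is continuous for weak convergence, and $\mathcal T(\mathbb R)$ is weakly closed. We may therefore assume
$$X=\sum_{k=1}^nd_k\gamma_k,\qquad Y=\sum_{i=1}^rc_i\gamma_i',\qquad d_k\ne0,\quad c_i>0.$$
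Here all gamma variables are independent with unit scale, $\gamma_k$ has shape $a_k$, and $\gamma_i'$ has shape $b_i$.

Put $\kappa(k)=1$ if $d_k>0$ and $\kappa(k)=2$ if $d_k<0$. Define
$$Z_j=Y\sum_{k:\kappa(k)=j}|d_k|\gamma_k,\qquad j=1,2,$$
so that $XY=Z_1-Z_2$. Integrating out $Y$ gives
$$\mathbb E\exp(-e^{x_1}Z_1-e^{x_2}Z_2)=\mathbb E\prod_i\Big(1+c_i\sum_k|d_k|e^{x_{\kappa(k)}}\gamma_k\Big)^{-b_i}.$$
Substitute $y_k=x_{\kappa(k)}+\log\gamma_k$. The right side becomes $\prod_k\Gamma(a_k)^{-1}\int e^{-F(x,y)}dy$, where
$$F(x,y)=\sum_ib_i\log\Big(1+c_i\sum_k|d_k|e^{y_k}\Big)+\sum_k\Big(e^{y_k-x_{\kappa(k)}}-a_k(y_k-x_{\kappa(k)})\Big).$$
Give $y_k$ the colour $\kappa(k)$. Then $F$ belongs to the cone by items 1–3 of Lemma 6. The first sum is nonnegative and the second is coercive in $y$. Propositions 8 and 10 give $Z_1-Z_2\in\mathcal T(\mathbb R)$. ∎

*Proof of Theorem 2.* Absorb the mean of $G$ into the coefficients, and put $Z_j=\sum_ia_{ji}e^{G_i}$. Integrate over $y=-G$. The Laplace transform of $Z$ at $(e^{x_1},e^{x_2})$ is then a constant multiple of $\int e^{-F(x,y)}dy$, where
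$$F(x,y)=\frac12\sum_{i<k}(-Q_{ik})(y_i-y_k)^2+\frac12\sum_i\Big(\sum_kQ_{ik}\Big)y_i^2+\sum_{j=1}^2\sum_ia_{ji}e^{x_j-y_i}.$$
The first two sums add up to $\frac12y^TQy$, so $F$ is coercive in $y$. Give every $y_i$ the colour $0$. Since $C$ is a Green covariance, all coefficients are nonnegative, and $F$ belongs to the cone by Lemma 6.

Propositions 8 and 10 give part 1. For part 2, take $a_{1i}=\max(c_i,0)$ and $a_{2i}=\max(-c_i,0)$, and consider $Z_1-Z_2$. ∎

## 6. Proof of Theorem 3

We may take $G$ centred, and it suffices to treat the first row of $Q$. Put
$$v=1/Q_{11},\qquad a_j=-Q_{1j}/Q_{11}\quad(j\ge2),\qquad H_v(\ell)=-\log\mathbb E\exp(-e^{\ell+\sqrt v\,\zeta}),$$
where $\zeta$ is standard normal. Then
$$H_v'>0,\qquad H_v'(-\infty)=0,\qquad H_v''\le1/v.\tag{5}$$
The first two properties follow by differentiating under the expectation. For the third, note that
$$\frac{\ell^2}{2v}-H_v(\ell)=\text{const}+\log\int\exp\Big(\frac{\ell y}{v}-\frac{y^2}{2v}-e^y\Big)dy$$
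is convex in $\ell$.

*Step 1: a completely monotone limit.* Suppose that $e^G$ is infinitely divisible, with Laplace transform $\varphi$. The Lévy–Khintchine formula on $[0,\infty)^n$ shows that $g=-\partial_1\log\varphi$ is CM.

Define $p=p^{(N)}$ by $Qp=-N(0,1,\dots,1)^T$. For $t\in(0,\infty)^n$, set $s_1=t_1e^{-p_1}$ and $s_j=Nt_je^{-p_j}$ for $j\ge2$. Substituting $G=p+y$ gives
$$e^{-p_1}g(s)=\frac{\int e^{y_1}\exp(-\frac12y^TQy-t_1e^{y_1})\prod_{j\ge2}e^{N(y_j-t_je^{y_j})}\,dy}{\int\exp(-\frac12y^TQy-t_1e^{y_1})\prod_{j\ge2}e^{N(y_j-t_je^{y_j})}\,dy}.$$
This is CM as a function of $t$.

After normalization, $e^{N(y_j-t_je^{y_j})}$ is the density of $\log(\gamma/(Nt_j))$, where $\gamma$ is a unit-scale gamma variable of shape $N$. It therefore concentrates at $-\log t_j$ as $N\to\infty$. The integrals over $y_1$ are bounded, positive, continuous functions of the other coordinates. With those coordinates fixed, the Gaussian factor in $y_1$ has mean $\sum_{j\ge2}a_jy_j$ and variance $v$. Passing to the limit, we find that
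$$\Phi_v(t)=\frac1{t_1}H_v'\Big(\log t_1-\sum_{j\ge2}a_j\log t_j\Big)\quad\text{is CM}.\tag{6}$$

*Step 2: signs and sparsity.* By (5), $H_v''$ is positive somewhere. So $\partial_j\Phi_v\le0$ forces $a_j\ge0$, that is, $Q_{1j}\le0$.

Suppose that three of these numbers, say $a_2,a_3,a_4$, are positive. Writing $\ell$ for the argument in (6), we have
$$0\le-\partial_2\partial_3\partial_4\Phi_v=\frac{a_2a_3a_4}{t_1t_2t_3t_4}H_v^{(4)}(\ell).$$
Thus $H_v''$ is convex on $\mathbb R$. It is bounded above, so it is constant. Then $H_v'$ is affine, which contradicts the first two properties in (5). This proves the first assertion.

*Step 3: row sums.* Replacing $G$ by $\lambda G$ leaves the $a_j$ unchanged and multiplies $v$ by $\lambda^2$. Under the second hypothesis, (6) therefore holds for all $v>0$.

The quantity $vH_v'(\ell-\log v)$ is the mean of $e^{\ell+y}$ under the density proportional to $\exp\{-(y^2/2+e^{\ell+y})/v\}$. The function $y^2/2+e^{\ell+y}$ is minimized at $y=-W(e^\ell)$, where $W$ is the principal Lambert function. Laplace's method gives
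$$vH_v'(\ell-\log v)\longrightarrow W(e^\ell)\qquad(v\downarrow0).$$
Put $a=\sum_{j\ge2}a_j$. Taking the limit of $\Phi_v(r/v,t,\dots,t)$ shows that $r^{-1}W(rt^{-a})$ is CM in $(r,t)$.

By (F4), $W(rt^{-a})$ extends to a holomorphic function $w$ on $\{\operatorname{Re}r>0,\ \operatorname{Re}t>0\}$. By the identity theorem, $we^w=rt^{-a}$ there. Differentiating gives
$$(1+w)e^w\,\partial_rw=t^{-a}\ne0.\tag{7}$$
On the connected subset where $|\arg r-a\arg t|<\pi$, the function $w$ agrees with the principal branch $W(rt^{-a})$.

Suppose $a>1$, and put $\theta=\pi/(1+a)<\pi/2$. The point $(r,t)=(e^{-1+i\theta},e^{-i\theta})$ lies in the domain of $w$ and on the boundary of that subset. At this point $rt^{-a}=-1/e$, so $w=-1$ by continuity. This contradicts (7). Hence $a\le1$, which says that $\sum_jQ_{1j}\ge0$. ∎

## 7. Consequences and remaining cases

**Perpetuities.** Let $A_i\in\mathcal T(\mathbb R_+)$ and $B_i\in\mathcal T(\mathbb R)$, $i\ge0$, all be independent. If $\sum_{k\ge0}A_0\cdots A_{k-1}B_k$ converges in law, then its limit belongs to $\mathcal T(\mathbb R)$. To see this, apply Theorem 1 at each level of $B_0+A_0(B_1+A_1(\cdots))$. For nonnegative multipliers, this removes both the HCM assumption and the positivity or symmetry assumption from [1, Lemma 3.1].

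**Geometric Brownian motion.** A Brownian motion $\beta$ sampled at distinct positive times has a Green covariance. Riemann sums and Theorem 2 show that the pair
$$\Big(e^{\sigma\beta_T+\mu T},\ \int_0^Te^{\sigma\beta_t+\mu t}\,dt\Big)$$
is infinitely divisible. They also show that $\int_0^Tf(t)e^{\sigma\beta_t}dt\in\mathcal T(\mathbb R)$ for every continuous real function $f$.

**Multiplicative chaos.** The conclusions of Theorem 2 pass to integrals of test functions against any limit in law of random measures $\sum_ic_ie^{G_i}\delta_{p_i}$ with $c_i\ge0$ and Green covariances. Subcritical Liouville measures arise as such limits from lattice free fields [14].

**What is not decided here.** Theorem 1 is a complete solution of the product problem. For lognormal vectors, two cases remain open. The first is dimension $n\ge3$ when the necessary conditions of Theorem 3 hold, for example the positively equicorrelated triple. The second is a pair at one fixed scale with $C_{12}>\min(C_{11},C_{22})$.

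## References

1. A. Behme, M. Maejima, M. Matsui, N. Sakuma, Distributions of exponential integrals of independent increment processes related to generalized gamma convolutions, *Bernoulli* 18 (2012), 1172–1187.
2. L. Bondesson, *Generalized Gamma Convolutions and Related Classes of Distributions and Densities*, Lecture Notes in Statistics 76, Springer, 1992.
3. L. Bondesson, On univariate and bivariate generalized gamma convolutions, *J. Statist. Plann. Inference* 139 (2009), 3759–3765.
4. L. Bondesson, A class of probability distributions that is closed with respect to addition as well as multiplication of independent random variables, *J. Theoret. Probab.* 28 (2015), 1063–1081.
5. G. Barles, P. E. Souganidis, Convergence of approximation schemes for fully nonlinear second order equations, *Asymptotic Anal.* 4 (1991), 271–283.
6. S. Bochner, *Harmonic Analysis and the Theory of Probability*, University of California Press, 1955.
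7. J. Borcea, P. Brändén, Multivariate Pólya–Schur classification problems in the Weyl algebra, *Proc. London Math. Soc.* 101 (2010), 73–104.
8. M. Boué, P. Dupuis, A variational representation for certain functionals of Brownian motion, *Ann. Probab.* 26 (1998), 1641–1659.
9. L. Gurvits, A proof of hyperbolic van der Waerden conjecture: the right generalization is the ultimate simplification, arXiv:math/0504397.
10. J. W. Helton, V. Vinnikov, Linear matrix inequality representation of sets, *Comm. Pure Appl. Math.* 60 (2007), 654–674.
11. T. K. Kloster, A characterization and closure property of Thorin's class, arXiv:2611.01058.
12. E. H. Lieb, R. Seiringer, Equivalent forms of the Bessis–Moussa–Villani conjecture, *J. Stat. Phys.* 115 (2004), 185–190.
13. R. Pemantle, Hyperbolicity and stable polynomials in combinatorics and probability, arXiv:1210.3231.
14. R. Rhodes, V. Vargas, Gaussian multiplicative chaos and applications: a review, *Probab. Surveys* 11 (2014), 315–392.
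15. T. Sjödin, On multivariate hyperbolically completely monotone densities and their Laplace transforms, arXiv:1503.02491.
16. T. Sjödin, The power problem for generalized gamma convolutions (GGC) and related questions, arXiv:2601.04038.
17. *Powers of generalized gamma convolutions*, preprint, arXiv:2609.26558.
18. H. Stahl, Proof of the BMV conjecture, *Acta Math.* 211 (2013), 255–290.
19. O. Thorin, On the infinite divisibility of the lognormal distribution, *Scand. Actuarial J.* (1977), 121–148.
20. D. G. Wagner, Multivariate stable polynomials: theory and applications, *Bull. Amer. Math. Soc.* 48 (2011), 53–84.
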